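\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Rates of asymptotic periodicity]{Sharp rates for the asymptotic periodicity of multi-dimensional piecewise contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaiv\~ao and Pires proved that almost every member of a family of piecewise contractions is asymptotically periodic, assuming an entropy hypothesis and a transversality hypothesis. We prove a quantitative version that assumes transversality only. For $N$ branches, contraction rate $\lambda$ and transversality exponent $a$, let $D=\log N/(a\log(1/\lambda))$ and $r=\lfloor D\rfloor$. If $D\ge1$, the parameters whose attractor has more than $t$ points, or comes closer than $1/t$ to the singular set, have measure at most $(\log^{[r]}t)^{-(r+1-D)/r+o(1)}$, where $\log^{[r]}$ is the $r$-fold logarithm. The number of logarithms is optimal for every $D\geq 1$, and the exponent is optimal for $D\notin\{2,3,\dots\}$. For families that are H\"older in the parameter, the bound improves to $t^{-\gamma}$. For partitions defined by $\ell$ moving walls, the best universal exponent satisfies $\log(1/\gamma)\sim(1+\frac12+\dots+\frac1\ell)\log2/\log(1/\lambda)$ as $\lambda\to1$.
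\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A piecewise contraction (PC) applies one of finitely many contractions, chosen according to the position of the point. Such maps model switched servers, neural networks and dissipative outer billiards, among other systems. Their attractors can be Cantor sets, but for typical parameters one expects finitely many periodic orbits.

On the interval, this expectation was confirmed for almost every partition by Nogueira, Pires and Rosales \cite{NPR18}. For injective branches, the exceptional translations of a partition have Hausdorff dimension zero \cite{G22}.

In higher dimensions, Bruin and Deane \cite{BD09} treated almost every member of certain conformal affine families in the plane. Catsigeras, Guiraud, Meyroneinc and Ugalde \cite{CGMU16} showed that an attractor which avoids the discontinuities is periodic, and Jain and Liverani \cite{JL25} showed that this situation is topologically generic for piecewise injective maps. The work closest to ours is that of Gaiv\~ao and Pires \cite{GP}. Their Theorem 2.1 gives asymptotic periodicity of the regular orbits for almost every parameter near a given one, under a transversality Hypothesis (T) and a Hypothesis (E) of robustly subexponential growth of itineraries. They apply it to injective affine branches on partitions cut out by moving hyperplanes.

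These multi-dimensional results do not say how large the attractor is, or how far it lies from the discontinuities. Without such information, one cannot tell at what time scale and precision the periodicity becomes visible.

In this article we bound the distribution of both quantities and show that the bounds are sharp. Theorem~\ref{th:main} gives a rate under Hypothesis (T) alone. The rate is a power of an iterated logarithm, and Theorem~\ref{th:sharp} shows that periods of tower size do occur. Theorem~\ref{th:holder} replaces the rate by a power law when the family is H\"older in the parameter. Theorem~\ref{th:walls} gives a power law, valid for all orbits, for moving walls and arbitrary Lipschitz branches, and determines the asymptotics of its best exponent.

Several ideas are borrowed. Lemma~\ref{lem:lock} is a quantitative form of the criterion in \cite{CGMU16,GP}. Counting words through those with several extensions is classical; see \cite{Cas97}. The passage from one scale to the next is in the spirit of Tao's entropy decrement argument \cite{Tao16}. Section~\ref{sec:walls} adapts the sliding-window entropy inequality of Jiang, Marukala and Liu \cite{JML} and the layered codes of priority encoding transmission \cite{ABELS}.

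The results are stated in Section~\ref{sec:results}. Theorems~\ref{th:main} and~\ref{th:holder} are proved in Section~\ref{sec:metric}, Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{th:walls} in Section~\ref{sec:walls}. The appendix recalls two facts from combinatorics.

\section{Main results}\label{sec:results}

Throughout, $(X,d)$ is a compact metric space of diameter $\rho>0$ with connected open balls, $0<\lambda<1$, and $\A$ is a set of $N\ge2$ labels. We write $\Leb^*$ for Lebesgue outer measure and $\log^{[r]}$ for the $r$-th iterate of the natural logarithm. The distance to the empty set is $+\infty$.

\begin{defn}[Piecewise contraction]
A \textit{piecewise $\lambda$-contraction} is a map $f\colon X\to X$ together with disjoint open sets $A_i$ and $\lambda$-Lipschitz maps $\varphi_i\colon X\to X$, $i\in\A$, such that $f=\varphi_i$ on $A_i$. Its \textit{singular set} is $S(f)=X\setminus\bigcup_iA_i$. We also fix a \textit{label map} $\sigma\colon Y\to\A$, where $X\setminus S(f)\subset Y\subset X$, such that $\sigma=i$ on $A_i$ and $f(x)=\varphi_{\sigma(x)}(x)$ on $Y$.
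\end{defn}

The branches $\varphi_i$ need not be injective, and the sets $A_i$ need not be connected or have dense union.

\begin{defn}[Itineraries]
If $x,\dots,f^{n-1}(x)\in Y$, the word $\sigma(x)\cdots\sigma(f^{n-1}(x))$ is an \textit{itinerary of order $n$}. These words form the set $\I_n(f)$. The set of points whose whole forward orbit lies in $Y$ is denoted by $Z(f)$.
\end{defn}

With $Y=X\setminus S(f)$ we recover the itineraries and the regular points of \cite{GP}. With $Y=X$ we have $Z(f)=X$.

\begin{defn}[Size]
The \textit{size} $\Pi(f)\in[1,\infty]$ is the infimum of the numbers $t\ge1$ with the following properties:
\begin{enumerate}
\item[(i)] the limit set $\omega(f,x)$ is a periodic orbit for every $x\in Z(f)$;
\item[(ii)] these orbits have at most $t$ points in total;
\item[(iii)] all these points are at distance at least $1/t$ from $S(f)$.
\end{enumerate}
\end{defn}

In particular, $f$ is asymptotically periodic on $Z(f)$ whenever $\Pi(f)<\infty$.

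Let $U\subset\Rr^M$ be bounded and let $\{f_\mu\}_{\mu\in U}$ be a family of piecewise $\lambda$-contractions with label set $\A$. No continuity or measurability in $\mu$ is assumed. Put $S_\mu=S(f_\mu)$ and $\J_n=\bigcup_{\mu\in U}\I_n(f_\mu)$. For a word $w=i_0\cdots i_{n-1}$, put $|w|=n$ and $\varphi_\mu^w=\varphi_{i_{n-1},\mu}\circ\dots\circ\varphi_{i_0,\mu}$.

\begin{defn}
The family satisfies \textit{Hypothesis (T) with exponent $a>0$} if there are $x_0\in X$ and $c,\varepsilon_0,n_0>0$ such that
\begin{equation}\tag{T}
\Leb^*\{\mu\in U\colon d(\varphi^w_\mu(x_0),S_\mu)\le\varepsilon\}\le c\,\varepsilon^a
\end{equation}
whenever $0<\varepsilon<\varepsilon_0$, $n\ge n_0$ and $w\in\J_n$.
\end{defn}

This is the hypothesis of \cite{GP}, with $U$ in place of their neighbourhood $U_{\delta_0}(\mu^*)$. Set
$$
D=\frac{\log N}{a\log(1/\lambda)},\qquad r=\lfloor D\rfloor,\qquad \kappa(D)=\frac{r+1-D}{r}\quad\text{for }D\ge1.
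$$

\begin{thm}\label{th:main}
Suppose that $\{f_\mu\}_{\mu\in U}$ satisfies (T) with exponent $a$. If $D\ge1$ and $0<\kappa<\kappa(D)$, then for all large $t$,
$$
\Leb^*\{\mu\in U\colon \Pi(f_\mu)>t\}\le\big(\log^{[r]}t\big)^{-\kappa}.
$$
If $D<1$, the left-hand side is $O(t^{-\gamma})$ for some $\gamma>0$.
\end{thm}

Letting $t\to\infty$ gives the conclusion of \cite[Theorem 2.1]{GP} without Hypothesis (E). The proof goes as follows. If $n$ is exponentially larger than $m$, the number of possibilities for the set $\I_m(f_\mu)$ is subexponential in $n$. We can then apply (T) to all of them at once, and the growth rate of itineraries drops by almost $a\log(1/\lambda)$ between the scales $m$ and $n$. After one initial drop and $r$ such steps, no itinerary comes close to the singular set.

Each of the $r$ exponentials is needed.

\begin{thm}\label{th:sharp}
Let $N\ge2$, $0<\lambda<1$ and $a>0$ be such that $D\ge1$. Let $\kappa>\kappa(D)$ if $D\notin\Zz$, and $\kappa>1$ if $D\in\Zz$. There is a family $\{f_\mu\}_{\mu\in[0,1]}$ of piecewise $\lambda$-contractions with $N$ labels that satisfies (T) with exponent $a$ and
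$$
\Leb\{\mu\colon\Pi(f_\mu)>t\}\ge\big(\log^{[r]}t\big)^{-\kappa}\quad\text{for all large }t.
$$
Here $X$ is a cube in a finite-dimensional normed space, the branches are affine similarities independent of $\mu$, and the sets $A_{i,\mu}$ are connected with dense union. If $D\notin\Zz$, the same lower bound holds for the set of $\mu$ for which $f_\mu$ has a periodic orbit of period greater than $t$ disjoint from $S_\mu$.
\end{thm}

These families belong to the class considered in \cite{GP}. So in that class the number $r$ of logarithms is optimal for every $D\ge1$, and the exponent $\kappa(D)$ is optimal for $D\notin\{2,3,\dots\}$. For integers $D\ge2$ we only locate the optimal exponent in $[1/D,1]$.

Some regularity in the parameter changes the rate completely.

\begin{defn}
The family satisfies \textit{Hypothesis (H) with exponent $\beta>0$} if there is $K>0$ such that, for all $\mu,\mu'\in U$ and $i\in\A$:
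\begin{enumerate}
\item[(i)] $d(\varphi_{i,\mu}(x),\varphi_{i,\mu'}(x))\le K|\mu-\mu'|^\beta$ for all $x\in X$;
\item[(ii)] every $x\in A_{i,\mu}$ with $d(x,S_\mu)>K|\mu-\mu'|^\beta$ belongs to $A_{i,\mu'}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{th:holder}
Under (T) and (H), there is $\gamma=\gamma(N,\lambda,a,\beta,M)>0$ such that
$$\Leb^*\{\mu\in U\colon\Pi(f_\mu)>t\}=O(t^{-\gamma}).$$
\end{thm}

Finally we consider moving walls. Let $\A=\{-1,1\}^\ell$, let $\varphi_i\colon X\to X$, $i\in\A$, be $\lambda$-Lipschitz, and let $h_1,\dots,h_\ell\colon X\to\Rr$ be Lipschitz. For $\mu\in\Rr^\ell$, let the $j$-th coordinate of $\sigma_\mu(x)$ be $1$ if $h_j(x)>\mu_j$ and $-1$ otherwise. Put
$$
f_\mu(x)=\varphi_{\sigma_\mu(x)}(x),\qquad S_\mu=\bigcup_{j=1}^\ell\{h_j=\mu_j\},\qquad Y=X.
$$
We call this a \textit{family with $\ell$ walls}. Let $\Gamma_\ell(\lambda)$ be the supremum of the $\gamma\ge0$ such that
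$$\Leb^*\{\mu\in U\colon\Pi(f_\mu)>t\}=O(t^{-\gamma})$$
for every such family, on every $X$, and every bounded $U\subset\Rr^\ell$.

\begin{thm}\label{th:walls}
We have $\Gamma_\ell(\lambda)>0$ for all $\ell\ge1$ and $0<\lambda<1$. For fixed $\ell$, as $\lambda\to1$,
$$
\log\frac1{\Gamma_\ell(\lambda)}\sim\Big(1+\frac12+\dots+\frac1\ell\Big)\frac{\log2}{\log(1/\lambda)}.
$$
\end{thm}

The families of \cite[Theorem 2.2 and Corollary 2.3]{GP} have linear $h_j$ and injective affine $\varphi_i$. For them, Theorem~\ref{th:walls} gives a power law that covers all orbits, with an exponent independent of the dimension. The asymptotic formula remains true if the walls must be hyperplanes and the branches bi-Lipschitz (Remark~\ref{rem:flat}). We do not determine the best exponent when walls and branches are both affine.

\section{Piecewise contractions on metric spaces}\label{sec:metric}

Put $\theta=\lambda^a$ and $q=1/\theta$, so that $N=q^D$. A \textit{factor} of a word or sequence is a block of consecutive letters. Factors of itineraries are itineraries.

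\begin{defn}
A word $w$ is \textit{critical} for $f$ if $d(\varphi^w(x_0),S(f))\le2\rho\lambda^{|w|}$.
\end{defn}

If $w$ is not critical, the open ball of radius $2\rho\lambda^{|w|}$ about $\varphi^w(x_0)$ misses $S(f)$. Being connected, it lies in a single $A_i$. So $\varphi^w(X)$ lies in $A_i$, at distance at least $\rho\lambda^{|w|}$ from $S(f)$, and only the letter $i$ can follow $w$ in an itinerary.

\begin{lem}\label{lem:lock}
If no word of $\I_n(f)$ is critical, then $\Pi(f)\le\max\{N^n,\rho^{-1}\lambda^{-n}\}$.
\end{lem}

\begin{proof}
Let $x\in Z(f)$. From time $n$ on, the orbit of $x$ stays at distance at least $\rho\lambda^n$ from $S(f)$, and each letter of its itinerary is a function of the preceding $n$ letters. This function does not depend on $x$. Hence the itinerary ends with $www\cdots$ for some word $w$, and $\omega(f,x)$ consists of the fixed points of the maps $\varphi^{w'}$, where $w'$ runs over the cyclic shifts of $w$. These points are at distance at least $\rho\lambda^n$ from $S(f)$. So $f$ is continuous at them, and they form a periodic orbit. Each is determined by the sequence $w'w'\cdots$, and this sequence is determined by its first $n$ letters. Thus there are at most $N^n$ such points as $x$ varies.
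\end{proof}

Let $\mathcal L=\bigcup_n\mathcal L_n$, with $\mathcal L_n\subset\A^n$, be closed under taking factors. A word \textit{branches} in $\mathcal L$ if it has at least two extensions in $\mathcal L$ by one letter on the right. Summing the differences $\#\mathcal L_{j+1}-\#\mathcal L_j$ gives
\begin{equation}\label{eq:branch}
\#\mathcal L_n\le1+N\sum_{j<n}\#\{w\in\mathcal L_j\colon w\text{ branches}\}.
\end{equation}
A word that branches among the itineraries of $f$ is critical for $f$.

Fix $B\ge2\rho$. Under (T), each $w\in\J_j$ has a measurable set $E_w$ containing $\{\mu\in U\colon d(\varphi_\mu^w(x_0),S_\mu)\le B\lambda^j\}$ with
\begin{equation}\label{eq:E}
\Leb(E_w)\le C_0\,q^{-|w|}.
\end{equation}
Since $U$ is bounded, we may choose $C_0$ so that this holds for all $j\ge0$. Markov's inequality, applied to each function $\sum_{w\in W_j}1_{E_w}$, gives the following.

\begin{lem}\label{lem:markov}
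Let $W_j\subset\J_j$ satisfy $\#W_j\le q^{sj+\varepsilon n}$ for $0\le j\le n$. For all $\mu$ outside a set of measure at most $C_0(n+1)q^{-\varepsilon n}$,
$$
\#\{w\in W_j\colon\mu\in E_w\}\le q^{(s-1)j+2\varepsilon n},\qquad0\le j\le n.
$$
\end{lem}

\subsection{Proof of Theorem~\ref{th:main}}
If $D<1$, the parameters with a critical itinerary of order $n$ have outer measure at most $C_0q^{(D-1)n}$, and Lemma~\ref{lem:lock} gives the result.

Let $D\ge1$. Choose $0<\eta<1$ with $r+1-D-\eta>r\kappa$. For a large integer $k$, define
$$
s_i=r-i-2^{-i}\eta,\qquad m_0=k,\qquad m_{i+1}=\lceil q^{rm_i}\rceil,\qquad\varepsilon=2^{-r-2}\eta,
$$
and for $0\le i<r$ let
$$G_i=\{\mu\in U\colon\#\I_{m_i}(f_\mu)\le q^{s_im_i}\}.$$
By \eqref{eq:branch}, $\#\I_k(f_\mu)-1\le N\sum_{j<k}\sum_{w\in\J_j}1_{E_w}(\mu)$. The right-hand side has integral $O(kq^{(D-1)k})$, so
\begin{equation}\label{eq:first}
\Leb^*(U\setminus G_0)=O\big(kq^{-(r+1-D-\eta)k}\big).
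\end{equation}

Fix $i<r$ and write $m=m_i$, $n=m_{i+1}$ and $W_j=\bigcup_{\mu\in G_i}\I_j(f_\mu)$. A word of $W_j$ is specified by the set $\I_m(f_\mu)$, by $\lfloor j/m\rfloor$ words of this set, and by fewer than $m$ remaining letters. Therefore
$$
\#W_j\le(N^m+1)^{q^{s_im}}\,q^{s_ij}\,N^m\le q^{s_ij+\varepsilon n}
$$
for large $k$, since $s_i<r$ gives $mq^{s_im}=o(n)$. The exceptional set of Lemma~\ref{lem:markov} has measure at most $q^{-k}$ for large $k$. For $\mu\in G_i$ outside it, and each $j\le n$, the map $f_\mu$ has at most $q^{(s_i-1)j+2\varepsilon n}$ critical itineraries of order $j$. There are two cases.

If $i<r-1$, then $s_i>1$ and $s_i-1+2\varepsilon<s_{i+1}$. By \eqref{eq:branch},
$$\#\I_n(f_\mu)\le1+Nnq^{(s_i-1+2\varepsilon)n}\le q^{s_{i+1}n},$$
so $\mu\in G_{i+1}$. If $i=r-1$, then $s_i-1+2\varepsilon<0$, so $f_\mu$ has no critical itinerary of order $m_r$.

By Lemma~\ref{lem:lock}, $\log\Pi(f_\mu)=O(m_r)$ outside a set whose measure satisfies the bound \eqref{eq:first}. As $\log m_{i+1}=O(m_i)$ and $m_1=O(q^{rk})$, there is a constant $C$ such that $\Pi(f_\mu)\le t$ outside this set whenever $Cq^{rk}\le\log^{[r]}t$. Take the largest such $k$. The bound \eqref{eq:first} is then $o((\log^{[r]}t)^{-\kappa})$ by the choice of $\eta$.\qed

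\subsection{Proof of Theorem~\ref{th:holder}}\label{sub:holder}
A \textit{cell of level $n$} is a non-empty intersection of $U$ with a half-open dyadic cube whose side lies in $(\lambda^{n/\beta}/2,\lambda^{n/\beta}]$. The cells form nested partitions of $U$, with $O(q^{Mn/(a\beta)})$ cells of level $n$. For a cell $I$, put $\I_j(I)=\bigcup_{\mu\in I}\I_j(f_\mu)$ and $\I(I)=\bigcup_j\I_j(I)$.

\begin{lem}\label{lem:cell}
The following holds if $B$ is large enough. Let $I$ be a cell of level $n$ and $w\in\I_j(I)$, with $j\le n$. If $w$ branches in $\I(I)$, or is critical for some $f_{\mu'}$ with $\mu'\in I$, then $I\subset E_w$.
\end{lem}

\begin{proof}
By (H), there is a constant $C_1$ such that, for $\mu,\mu'\in I$, both $K|\mu-\mu'|^\beta$ and $d(\varphi^w_\mu(x_0),\varphi^w_{\mu'}(x_0))$ are at most $C_1\lambda^j$. Take $B=2C_1+3\rho$ and suppose $\mu\in I\setminus E_w$. The open ball of radius $(C_1+3\rho)\lambda^j$ about $\varphi_\mu^w(x_0)$ lies in a single $A_{i,\mu}$, and its points are at distance greater than $C_1\lambda^j$ from $S_\mu$. So it lies in $A_{i,\mu'}$ for every $\mu'\in I$. It also contains the open ball of radius $3\rho\lambda^j$ about $\varphi^w_{\mu'}(x_0)$. Thus $w$ is not critical for $f_{\mu'}$, and only $i$ can follow $w$ in $\I(I)$.
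\end{proof}

For $s>0$, call $\mu$ \textit{$(s,m)$-good} if its cell $I$ of level $m$ satisfies $\#\I_m(I)\le q^{sm}$. Every parameter is $(D,m)$-good. Put $R_0=\lceil8(M/(a\beta)+D+1)\rceil$.

\begin{lem}\label{lem:coarse}
Let $s>0$, let $m$ be large and $n=R_0m$. Outside a set of measure at most $q^{-m}$, every $(s,m)$-good $\mu$ is $(\max\{s,1\}-\frac12,n)$-good and, if $s<\frac34$, $f_\mu$ has no critical itinerary of order $n$.
\end{lem}

\begin{proof}
Let $W_j$ be the union of the sets $\I_j(I)$ over the cells $I$ of level $m$ with $\#\I_m(I)\le q^{sm}$. Cutting words into blocks of length $m$ gives
$$\#W_j=O\big(q^{Mm/(a\beta)}q^{sj}N^m\big),$$
which is at most $q^{sj+n/8}$. Apply Lemma~\ref{lem:markov} with $\varepsilon=\frac18$. Its exceptional set has measure at most $q^{-m}$. Let $\mu$ be $(s,m)$-good and not exceptional, and let $I'$ be its cell of level $n$. By Lemma~\ref{lem:cell}, for $j\le n$ at most $q^{(s-1)j+n/4}$ words of $\I_j(I')$ branch in $\I(I')$ or are critical for $f_\mu$. The first claim follows from \eqref{eq:branch}, and the second by taking $j=n$.
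\end{proof}

Starting from $s=D$, we have $s=\frac12$ after $\lceil2D\rceil$ applications of the lemma. Apply it once more. Outside a set of measure $O(q^{-m})$, there is then no critical itinerary of order $R_0^{\lceil2D\rceil+1}m$. Lemma~\ref{lem:lock} proves Theorem~\ref{th:holder} with
$$
\gamma=\frac{\log q}{R_0^{\lceil2D\rceil+1}\log\max\{N,1/\lambda\}}.
$$
\qed

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

We first reduce the theorem to the construction of random periodic sequences. Write $\A=\{1,\dots,N\}$.

\subsection{A geometric model}\label{sub:model}
Choose $\nu\ge3$ with $N\lambda^\nu<1$. Choose $0<g\le\lambda^\nu$ and intervals $[c_i,c_i+\lambda^\nu]\subset[0,1]$, $i\in\A$, at mutual distance at least $g$. On $X=[-1,2]^\nu$, put
$$
\|x\|=\max_j\lambda^{j-1}|x_j|,\qquad\varphi_i(x)=(\lambda^\nu x_\nu+c_i,x_1,\dots,x_{\nu-1}).
$$
Each $\varphi_i$ is a similarity of ratio $\lambda$ that maps each of $X$ and $[0,1]^\nu$ into itself. The set $X_w=\varphi^w([0,1]^\nu)$ is a box of diameter $\lambda^{|w|}$. If neither of $w,w'$ is a suffix of the other, and their longest common suffix has length $j$, then
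\begin{equation}\label{eq:sep}
d(X_w,X_{w'})\ge g\lambda^j.
\end{equation}
A \textit{past} is a left-infinite sequence $\xi$ of letters. Let $\pi(\xi)$ be the common point of the boxes $X_w$, as $w$ runs over the suffixes of $\xi$. The map $\pi$ is injective, and $\varphi_i(\pi(\xi))=\pi(\xi i)$.

A periodic sequence $\zeta\in\A^\Zz$ has \textit{memory $n$} and \textit{rule} $F\colon\A^n\to\A$ if $\zeta_t=F(\zeta_{t-n}\cdots\zeta_{t-1})$ for all $t$. Its pasts are the sequences $\cdots\zeta_{t-2}\zeta_{t-1}$.

\begin{lem}\label{lem:real}
For such $\zeta,n,F$, there is a piecewise contraction $f$ with branches $\varphi_i$, whose sets $A_i$ are connected with dense union, such that:
\begin{enumerate}
\item[(i)] $\pi$ maps the pasts of $\zeta$ onto a periodic orbit disjoint from $S(f)$, whose period is the least period of $\zeta$;
\item[(ii)] if $\xi$ is any past and $d(\pi(\xi),S(f))<g\lambda^j/3$, then $j<n$ and the last $j$ letters of $\xi$ form a factor of $\zeta$;
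\item[(iii)] if $n\geq1$ and $F(w)$ is always the first letter of $w$, then $\Pi(f)\ge\lambda^{1-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal T$ be the set of factors of $\zeta$ of length less than $n$. A \textit{leaf} is a word outside $\mathcal T$ all of whose proper suffixes lie in $\mathcal T$. Every past ends in exactly one leaf. Give a leaf $w$ the label $F(w)$ if $|w|=n$, and the label $1$ otherwise.

By \eqref{eq:sep}, the closed $(g\lambda^{|w|}/3)$-neighbourhoods of the boxes $X_w$, for $w$ a leaf, are finitely many disjoint boxes in the interior of $X$. As $\nu\ge3$, we can join the boxes with the same label by polygonal arcs so as to obtain disjoint compact connected sets $B_1,\dots,B_N\subset X$. For an unused label we take a single point. Let $A_i$ be the set of points of $X$ that are strictly closer to $B_i$ than to every other $B_j$, in the Euclidean distance. These sets are open and disjoint, and $B_i\subset A_i$. If $y\in B_i$ is a point of $\bigcup_jB_j$ nearest to $x$, then the segment $(x,y]$ lies in $A_i$. Hence the $A_i$ are connected and their union is dense. Put $f=\varphi_i$ on $A_i$ and $f=\varphi_1$ elsewhere.

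Each past of $\zeta$ ends in a leaf of length $n$ labelled by the next letter of $\zeta$. This gives (i). In (ii), the leaf in which $\xi$ ends must be longer than $j$, so the last $j$ letters of $\xi$ lie in $\mathcal T$. In (iii), let $w$ be a factor of $\zeta$ of length $n-1$. Then $1w$ and $2w$ are leaves with different labels, so the box $X_w$ meets $S(f)$. It also contains a point of the orbit in (i).
\end{proof}

Call a random periodic sequence of memory $n$, taking finitely many values, \textit{$\delta$-spread} if each word $w$ with $|w|<n$ is a factor of it with probability at most $\theta^{|w|}/\delta$. Here $0<\delta\le1$.

\begin{lem}\label{lem:family}
For each large $k$, let $\zeta^{(k)}$ be $\delta_k$-spread. There is a family $\{f_\mu\}_{\mu\in[0,1]}$ satisfying (T) with exponent $a$ such that, for each large $k$ and on a set of parameters of measure $\delta_k/(2k^2)$, $f_\mu$ is the map given by Lemma~\ref{lem:real} for a value of $\zeta^{(k)}$.
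\end{lem}

\begin{proof}
Take disjoint intervals of lengths $\delta_k/(2k^2)$ in $[0,1]$, and divide the $k$-th according to the law of $\zeta^{(k)}$. For the remaining parameters use the constant sequence $1$, with memory $0$. By Lemma~\ref{lem:real}(ii), for every past $\xi$ and $j\ge0$,
$$
\Leb\{\mu\colon d(\pi(\xi),S_\mu)<g\lambda^j/3\}\le\sum_k\frac{\theta^j}{2k^2}\le\lambda^{aj}.
$$
Take $x_0=\pi(\cdots111)$. Then $\varphi^w(x_0)=\pi(\cdots111w)$, so (T) holds for all words $w$.
\end{proof}

Our sequences will be concatenations of \textit{units} of a fixed length $b$. Put $\Theta=\theta^b$. We shall prove estimates of the form
\begin{equation}\label{eq:units}
\mathbb P(\text{a given string of $j$ units occurs in the sequence of units})\le\Theta^j/\delta
\end{equation}
for $0\le j\le n$. A word of length $i<b(n+2)$ has $b$ possible alignments with the units. In each alignment it covers $j$ consecutive complete units for some $j$ with $i/b-2\le j\le n$. So it is a factor with probability at most $b\Theta^{-2}\theta^i/\delta$. Consequently, a sequence of memory at most $b(n+2)$ that satisfies \eqref{eq:units} is $(\Theta^2\delta/b)$-spread.

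\subsection{The case of integer $D$}
Here $D=r$. Take $b=r$, so that $\Theta=1/N$. Put $Q_1=2^k$ and $Q_{i+1}=2^{Q_i}$. Let the $i$-th letters of the units form a uniformly random $Q_i$-periodic sequence, independently for $1\le i\le r$. The resulting sequence is $rQ_r$-periodic. So it has memory $rQ_r$, with the rule of Lemma~\ref{lem:real}(iii).

Given $j\le Q_r$, let $i$ be least with $j\le Q_i$. Since $Q_{l+1}\le N^{Q_l}$, a string of $j$ units occurs with probability at most
$$
Q_iN^{-j}\prod_{l<i}Q_lN^{-Q_l}\le Q_1N^{-j}.
$$
This is \eqref{eq:units} with $n=Q_r$ and $\delta=2^{-k}$. By Lemmas~\ref{lem:real} and~\ref{lem:family}, for some $c>0$ we have $\log^{[r]}\Pi(f_\mu)\ge c2^k$ on a set of measure at least $c2^{-k}/k^2$. Choosing the least $k$ with $c2^k>\log^{[r]}t$ proves the theorem in this case.

\subsection{The case of non-integer $D$}\label{sub:nonint}
We use units whose boundaries can be recognized. Let $u\ge3$ and $b=u^2$. A \textit{frame} is a word of length $b$ with the letter $1$ in positions $1,\dots,u$ and the letter $2$ in positions $u+1,2u,3u,\dots,u^2$. The other $b-2u$ letters are free. In a concatenation of frames, $u$ consecutive letters $1$ occur only at the start of a frame. Thus any $2b$ consecutive letters reveal their alignment, and every period is a multiple of $b$.

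Choose $0<s<D-r$ with $(1-s)/r<\kappa$. Let $V$ be the least power of $2$ with $V\ge16/\Theta$, and put
$$
p=8V^{r-1},\qquad G=\lceil\Theta^{-s}\rceil,\qquad\Sigma=[p]\times[V],
$$
where $[p]=\{1,\dots,p\}$. There are $\Theta^{-D(1-2/u)}$ frames, while $2GpV\le32^{r+1}\Theta^{-r-s}$. Since $r+s<D$, we can fix $u$ so large that $[G]\times\Sigma\times\{0,1\}$ injects into the set of frames. It now suffices to define three sequences, or \textit{tracks}, with values in $[G]$, $\Sigma$ and $\{0,1\}$. Let $k$ be large.

\begin{lem}\label{lem:graph}
There is a random set $\mathcal G\subset\Sigma^{k+1}$ with the following properties.
\begin{enumerate}
\item[(i)] Regard each word of $\mathcal G$ as an edge from its first $k$ letters to its last $k$ letters. The resulting directed graph on $\Sigma^k$ is always connected, with all in-degrees and out-degrees equal to $p$.
\item[(ii)] Any $j$ distinct words all belong to $\mathcal G$ with probability at most $(\Theta/2)^j$.
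\end{enumerate}
\end{lem}

\begin{proof}
Take independent uniform permutations $\psi_{e,e'}$ of $[V]$, for $e,e'\in[p]$. Form a bipartite graph on two copies of $\Sigma$ by joining $(e,v)$ to $(e',\psi_{e,e'}(v))$. A component meets each of the $2p$ sets $\{e\}\times[V]$ in the same number of points. So the graph is disconnected with probability at most
$$\sum_{i=1}^{V-1}\binom Vi^{2p-p^2}\le V^{1+2p-p^2}\le\frac12.$$
Condition it to be connected. A uniform permutation takes $i$ prescribed values with probability at most $(V-i)!/V!\le(V!)^{-i/V}\le(3/V)^i$. After conditioning, $j$ prescribed edges are therefore present with probability at most $(6/V)^j\le(\Theta/2)^j$.

Take an independent copy of the conditioned graph for each $y\in\Sigma^{k-1}$. Put $xyx'$ in $\mathcal G$ when $x$ is joined to $x'$ in the copy indexed by $y$. This gives (ii) and the degrees in (i). For each $y$, all vertices $xy$ and $yx'$ lie in one component. Any vertex can be changed into any other by $k$ moves of the form $xy\mapsto yx'$, so the graph is connected.
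\end{proof}

The graph has $\Lambda=p(pV)^k$ edges. This number is a power of $2$, and $\Lambda\ge\Theta^{-rk}$. Fix $o\in\Sigma^k$. By Theorem~\ref{thm:best}, the number of Eulerian circuits starting at $o$ is at least
$$
((p-1)!)^{\Lambda/p}\ge(p/8)^\Lambda=V^{(r-1)\Lambda}.
$$
Record a circuit by the last letters of its edges, and call this word of $\Sigma^\Lambda$ a \textit{block}. Every block ends in $o$. Hence, in any concatenation of blocks, the factors of length $k+1$ that end inside a given block are distinct edges of the graph of that block.

Take independent copies $\mathcal G_c$ of $\mathcal G$, indexed by \textit{colours} $c\in\Zz/2V\Zz$. For each, choose an injection from $([V]^\Lambda)^{r-1}$ into its set of blocks. Put $Q_1=V$, $Q_i=2^{\Lambda Q_{i-1}}$ for $i\ge2$, and $n=\Lambda Q_r$. Using independent further choices, define the tracks as follows.
\begin{enumerate}
\item The first is a uniformly random $k$-periodic sequence in $[G]$.
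\item For $2\le i\le r$, let $z^{(i)}$ be a uniformly random $Q_i$-periodic sequence in $[V]^\Lambda$. The second track is the concatenation, over $t\in\Zz$, of the blocks of $\mathcal G_{t\bmod2V}$ indexed by $(z_t^{(2)},\dots,z_t^{(r)})$. For $r=1$ this index is the empty tuple.
\item The third is a fixed binary de Bruijn sequence of order $n$ (see the appendix).
\end{enumerate}

The second track has a period that is a power of $2$ and at most $2n$, hence divides $2^n$. Any $n$ consecutive entries of the third track determine the time modulo $2^n$. Also $n\ge k$. So, for each outcome, $n$ consecutive frames determine the next one. The resulting sequence $\zeta^{(k)}$ thus has memory $b(n+2)$, and its least period is at least $2^n$.

\begin{lem}
Estimate \eqref{eq:units} holds with $\delta=\Theta^{(1-s)k}/(2Vk^2)$.
\end{lem}

\begin{proof}
Fix a string of $j\le n$ frames. We may assume that they all encode elements of $[G]\times\Sigma\times\{0,1\}$. Its first component occurs in the first track with probability at most $k\Theta^{s\min\{j,k\}}$. This suffices if $j\le k$.

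Let $k<j\le\Lambda Q_1$. An occurrence meets at most $V+1$ blocks, and these have different colours. Specify the colour of the first block and the place, if any, at which the next block starts. There are at most $2Vj$ choices. Each choice assigns a colour to each of the $j-k$ factors of length $k+1$ of the second component, according to the block in which the factor ends. The factors of colour $c$ must be distinct edges of $\mathcal G_c$. By Lemma~\ref{lem:graph}, the second component occurs with probability at most
$$2Vj(\Theta/2)^{j-k}\le2Vk\Theta^{j-k}.$$
Multiplying by the bound for the independent first track gives $\Theta^j/\delta$.

Finally, let $\Lambda Q_{i-1}<j\le\Lambda Q_i$ with $2\le i\le r$. Condition on the graphs and specify the position of the occurrence modulo $\Lambda Q_i$. This determines the colours, since $2V$ divides $Q_i$. The string covers at least $j/\Lambda-2$ and at most $Q_i$ complete blocks, and each prescribes a different entry in a period of $z^{(i)}$. So the probability is at most $\Lambda Q_iV^{2\Lambda}V^{-j}$. Each of $\Lambda$, $Q_i$ and $V^{2\Lambda}\le2^{V\Lambda}$ is at most $2^j$. The probability is therefore at most $(8/V)^j\le\Theta^j$.
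\end{proof}

Apply Lemma~\ref{lem:family}. For some $c>0$ and every large $k$, the map $f_\mu$ has a periodic orbit disjoint from $S_\mu$, of period at least $2^n$, on a set of measure at least $c\Theta^{(1-s)k}/k^4$. Moreover, $\log^{[r]}(2^n)\ge\Lambda\ge\Theta^{-rk}$. Choose the least $k$ with $\Theta^{-rk}>\log^{[r]}t$. Since $(1-s)/r<\kappa$, the measure exceeds $(\log^{[r]}t)^{-\kappa}$ for large $t$. This proves Theorem~\ref{th:sharp}.\qed

\section{Proof of Theorem~\ref{th:walls}}\label{sec:walls}

In this section
$$
q=\frac1\lambda,\qquad\Delta=\frac{\log2}{\log q},\qquad H_\ell=1+\frac12+\dots+\frac1\ell.
$$
We use the notation of Subsection~\ref{sub:holder} with $a=\beta=1$, $M=\ell$ and $D=\ell\Delta$.

\subsection{The lower bound for $\Gamma_\ell(\lambda)$}
We may assume that $U$ is a dyadic unit cube, so that all cells are cubes. Let $K$ be a Lipschitz constant for the functions $h_j$. Say that wall $j$ is \textit{active} for a word $w$ and a cell $I$ if
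$$|h_j(\varphi^w(x_0))-\mu_j|\le2K\rho\lambda^{|w|}\quad\text{for some }\mu\in I.$$
If it is not active, then $h_j(\varphi^w(x))-\mu_j$ has a constant non-zero sign for $x\in X$ and $\mu\in I$. So a word with $p$ active walls has at most $2^p$ one-letter extensions in $\I(I)$. A word that is critical for some $\mu\in I$ has an active wall. It follows that the sets
$$
E_w=\big\{\mu\in U\colon\min_j|h_j(\varphi^w(x_0))-\mu_j|\le(2K\rho+1)\lambda^{|w|}\big\}
$$
satisfy \eqref{eq:E} and the conclusion of Lemma~\ref{lem:cell}. These are the only consequences of (T) and (H) used in the rest of Subsection~\ref{sub:holder}. Hence Lemma~\ref{lem:coarse} holds here, and $\Gamma_\ell(\lambda)>0$.

For the asymptotics we need a more efficient step. The idea is that an itinerary which keeps branching must repeat the first digits of the parameter in each of its windows, and these repetitions cost entropy.

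\begin{lem}\label{lem:fine}
Let $R\ge21$ and $1\le p\le\ell$ be integers, and let
$$s\ge(p-1)\Delta+\ell R\log R,\qquad s'=s-p(\log R-3).$$
For large $m$, outside a set of measure at most $q^{-m}$, every $(s,m)$-good parameter is $(s',Rm)$-good.
\end{lem}

\begin{proof}
Put $n=Rm$ and fix a cell $I$ of level $m$ with $\#\I_m(I)\le q^{sm}$. Call a subcell $I'$ of level $n$ \textit{bad} if $\#\I_n(I')>q^{s'n}$. We assume that the proportion of bad subcells exceeds $q^{-m}$ and derive a contradiction. Implied constants do not depend on $m$ or $I$.

Write $w\in\I_n(I')$ as $w_1\cdots w_R$ with $w_i\in\I_m(I)$. Call $w$ \textit{rich} if, for each $1\le i\le R$, some prefix of $w$ with length in $[(i-1)m,im)$ has at least $p$ active walls for $I'$. If this fails for $i$, then there are at most $2^{(p-1)m}=q^{(p-1)\Delta m}$ choices for $w_i$, given the preceding blocks. So the number of words that are not rich is at most
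$$Rq^{s(n-m)+(p-1)\Delta m}\le Rq^{(s-\ell\log R)n}\le Rq^{(s'-3)n}.$$

Choose a bad subcell $I'$ uniformly at random, and then a rich word $w\in\I_n(I')$ uniformly at random. Let $I_v$ be the cell of level $vm$ containing $I'$, so that $I_1=I$ and $I_R=I'$. Write $\Hh$ for Shannon entropy in base $q$. By the preceding count,
\begin{equation}\label{eq:low}
\Hh(w\mid I_R)\ge s'n-O(1).
\end{equation}
Each cell of level $(v-1)m$ has the same number $N_v=q^{\ell m+O(1)}$ of subcells of level $vm$. Put $e_v=\log_qN_v-\Hh(I_v\mid I_{v-1})\ge0$. Our assumption and the chain rule give $\sum_{v=2}^Re_v\le m$.

Let $2\le v<i\le R$ and consider the window $W=w_{i-v}\cdots w_i$. Take a prefix of $w$ with length in $[(i-1)m,im)$ that has $p$ active walls. Its last $vm$ letters form a factor $w'$ of $W$. For each of these $p$ walls $j$ and all $\mu\in I'$,
$$|h_j(\varphi^{w'}(x_0))-\mu_j|\le(3K\rho+1)\lambda^{vm}.$$
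There are $O(m)$ choices for the position of $w'$ and the set of walls. So, given $W$ and $I_{v-1}$, there are $O(mq^{(\ell-p)m})$ possibilities for $I_v$. By the symmetry of conditional mutual information,
\begin{equation}\label{eq:window}
\Hh(W\mid I_{v-1})-\Hh(W\mid I_v)\ge pm-e_v-O(\log m).
\end{equation}

Let $w_i$ be the empty word for $i\notin\{1,\dots,R\}$, and put
$$
\Phi_v(k)=\sum_{i\in\Zz}\Hh(w_{i+1},\dots,w_{i+k}\mid I_v).
$$
We have $\Phi_v(0)=0$. Submodularity of entropy, applied to neighbouring windows, gives $\Phi_v(k+1)+\Phi_v(k-1)\le2\Phi_v(k)$. Thus $\Phi_v(k)/k$ is non-increasing in $k$, and its limit is $\Hh(w\mid I_v)$. Setting $T_v=\Phi_v(v+1)/(v+1)$, we get
$$T_1\le\Phi_1(1)\le sn,\qquad\Hh(w\mid I_R)\le\Hh(w\mid I_{R-1})\le T_{R-1}.$$
Inequality \eqref{eq:window} applies to $R-v$ of the windows in $\Phi_v(v+1)$. For the others, further conditioning does not increase entropy. Hence
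$$
T_v\le T_{v-1}-\frac{R-v}{v+1}\big(pm-e_v-O(\log m)\big),\qquad2\le v\le R-1.
$$
Now
$$\sum_{v=2}^{R-1}\frac{R-v}{v+1}=(R+1)\Big(H_R-\frac32\Big)-(R-2)\ge R\Big(\log R-\frac52\Big),$$
and the terms $e_v$ contribute at most $Rm/3$ in total. Therefore
$$
\Hh(w\mid I_R)\le sn-pn\Big(\log R-\frac52\Big)+\frac n3+O(\log m)\le s'n-\frac n6+O(\log m).
$$
This contradicts \eqref{eq:low} for large $m$.
\end{proof}

Fix $R\ge21$ and suppose $\Delta\ge2$. Start from $s=\ell\Delta$ at a large scale $m$. While $s\ge\frac34$, put $p=\lceil s/\Delta\rceil$, and apply Lemma~\ref{lem:fine} if its hypothesis holds and Lemma~\ref{lem:coarse} otherwise. Once $s<\frac34$, apply Lemma~\ref{lem:coarse} a last time.

Lemma~\ref{lem:fine} keeps $s$ in $((p-1)\Delta,p\Delta]$, so it is used at most $\Delta/(p(\log R-3))$ times with a given $p$. Apart from its last use, Lemma~\ref{lem:coarse} is used only when $s$ lies in one of $\ell$ intervals of length $\ell R\log R$, and it lowers $s$ by at least $\frac14$. So it is used $O_{\ell,R}(1)$ times, each time multiplying the scale by $R_0=O_\ell(\Delta)$. The final scale is therefore $Lm$, where $L$ depends only on $\ell,\lambda,R$ and
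$$
\log L\le H_\ell\Delta\,\frac{\log R}{\log R-3}+O_{\ell,R}(\log\Delta).
$$
Outside a set of measure $O(q^{-m})$ there is no critical itinerary of order $Lm$, and then $\Pi(f_\mu)=O(q^{\ell\Delta Lm})$ by Lemma~\ref{lem:lock}. Hence $\Gamma_\ell(\lambda)\ge1/(\ell\Delta L)$. Letting $\Delta\to\infty$ and then $R\to\infty$ gives
\begin{equation}\label{eq:upper}
\log(1/\Gamma_\ell(\lambda))\le(H_\ell+o(1))\Delta.
\end{equation}

\subsection{The upper bound for $\Gamma_\ell(\lambda)$}
Let $\Delta$ be large. We use the model of Subsection~\ref{sub:model} with $\A=\{-1,1\}^\ell$, and the frames of Subsection~\ref{sub:nonint} with $u=\lceil\Delta\rceil$ and $b=u^2$. Any two letters can play the roles of $1$ and $2$. The free letters of a sequence of frames amount to $b-2u$ binary tracks in each of the $\ell$ coordinates. We shall record the digits of $\mu$ on these tracks. For a large integer $m$, put
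$$
\tau=1+\frac{\Delta-1}b,\qquad k_j=\sum_{p=j}^\ell\Big\lfloor\frac{b-2u-2}p\Big\rfloor,\qquad Q_v=\lfloor2m\tau^v\rfloor,\qquad P_v=\Big\lceil\frac{2^{Q_v}}{Q_v}\Big\rceil.
$$
Let $\varepsilon_0=\lambda^{2bm}$ and $\varepsilon_{v+1}=\varepsilon_v/P_v$. For $v<k_1$ and large $m$, we have $\lambda^{-b(Q_{v+1}-Q_v)}=2^{(1-1/\Delta)Q_v+O(1)}\le P_v$. Thus
\begin{equation}\label{eq:eps}
\varepsilon_v\le\lambda^{bQ_v},\qquad0\le v\le k_1.
\end{equation}
For $\mu\in[0,\varepsilon_0)^\ell$, define integer digits $0\le d_{j,v}<P_v$ by
$$
\hat\mu_j=\sum_{0\le v<k_j}d_{j,v}\,\varepsilon_{v+1},\qquad0\le\mu_j-\hat\mu_j<\varepsilon_{k_j}.
$$
For each $v$, fix a list of $P_v$ binary $Q_v$-periodic sequences, no two of which are shifts of each other. Represent $d_{j,v}$ by the corresponding sequence of the list. Any $Q_v$ consecutive entries of that sequence determine $d_{j,v}$.

We now define a periodic sequence $\zeta_{m,\mu}$ of frames. Put the sequence representing $d_{j,v}$ on a track in coordinate $p$, where $p$ is the largest index with $v<k_p$. There are $\lfloor(b-2u-2)/p\rfloor$ values of $v$ with a given $p$, and each has $p$ digits $d_{1,v},\dots,d_{p,v}$. So at least two tracks remain in every coordinate. The assignment of tracks does not depend on $m$ or $\mu$. In coordinate $1$, use one remaining track for a \textit{clock}, equal to $1$ exactly at the multiples of $m$, and another for a de Bruijn sequence of order $Q_{k_1}$ that does not depend on $\mu$. All other tracks are constantly $1$.

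The least period of $\zeta_{m,\mu}$ is at least $2^{Q_{k_1}}$. On every track in coordinate $j$, the last $Q_{k_j}$ entries determine the next one, by a rule that does not depend on $\mu$.

If $\xi$ is a past of $\zeta_{m,\mu}$ followed by the letter $(s_1,\dots,s_\ell)$, set
\begin{equation}\label{eq:h}
h_j(\pi(\xi))=\hat\mu_j+2s_j\varepsilon_{k_j},\qquad1\le j\le\ell.
\end{equation}

\begin{lem}
There are Lipschitz functions $h_j\colon X\to\Rr$ satisfying \eqref{eq:h} for all large $m$, all $\mu\in[0,\lambda^{2bm})^\ell$ and all pasts of $\zeta_{m,\mu}$.
\end{lem}

\begin{proof}
Let $\xi$ and $\xi'$ be pasts of $\zeta_{m,\mu}$ and $\zeta_{m',\mu'}$, with $m\le m'$, whose last $i$ letters agree. We claim that the values prescribed for $h_j$ differ by at most $6\lambda^{i-2b}$.

Both values have modulus at most $3\lambda^{2bm}$, which proves the claim if $i<b(2m+2)$. Otherwise the common suffix determines the alignment of the frames, and it contains at least $i/b-2\ge2m$ complete frames. The clock then shows that $m'=m$. Let $v\le k_j$ be largest with $Q_v\le i/b-2$. If $v<k_j$, the digits $d_{j,0},\dots,d_{j,v}$ of $\mu$ and $\mu'$ agree. By \eqref{eq:eps}, the values then differ by at most $5\varepsilon_{v+1}\le5\lambda^{i-2b}$. If $v=k_j$, the suffix determines both $\hat\mu_j$ and $s_j$, so the values are equal.

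By the claim and \eqref{eq:sep}, formula \eqref{eq:h} gives a well-defined Lipschitz function on a subset of $X$. If $K$ is its Lipschitz constant, then McShane's formula $x\mapsto\inf_y(h_j(y)+K\|x-y\|)$, with $y$ in that subset, extends it to $X$.
\end{proof}

Consider the family with these walls. In \eqref{eq:h}, the difference $h_j(\pi(\xi))-\mu_j$ is non-zero and has sign $s_j$. So $\pi$ maps the pasts of $\zeta_{m,\mu}$ onto a periodic orbit of $f_\mu$. Hence, for every large $m$, we have $\Pi(f_\mu)\ge2^{Q_{k_1}}$ on a cube of measure $2^{-2bm\ell/\Delta}$. It follows that
$$\Gamma_\ell(\lambda)\le\frac{b\ell}{\Delta\,\tau^{k_1}}.$$
As $\Delta\to\infty$, we have $k_1=H_\ell b+O(\Delta)$ and $\log\tau=\Delta/b+O(\Delta^{-2})$. So $k_1\log\tau=H_\ell\Delta+O(1)$, and
$$\log(1/\Gamma_\ell(\lambda))\ge H_\ell\Delta-O(\log\Delta).$$
Together with \eqref{eq:upper}, this proves Theorem~\ref{th:walls}.\qed

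\begin{rem}\label{rem:flat}
The walls in this example can be made flat. Let $h=(h_1,\dots,h_\ell)$ be $K$-Lipschitz and bounded by $C$ in the maximum norm $|\cdot|_\infty$. On $X\times[-3C,3C]^\ell$, with the norm $\max\{\|x\|,|y|_\infty/(3K)\}$, consider the branches
$$
(x,y)\mapsto\Big(\varphi_i(x),\;h(\varphi_i(x))+\tfrac\lambda2\,(y-h(x))\Big).
$$
They map the box into itself, are $\lambda$-Lipschitz and bi-Lipschitz, and preserve the graph of $h$. With the hyperplanes $y_j=\mu_j$ as walls, the dynamics on this graph is that of $f_\mu$. So the same periods occur for the same parameters.
\end{rem}

\appendix
\section{Eulerian circuits}

We use the following consequence of the BEST theorem \cite{AEB}. Connectedness refers to the underlying undirected graph, and loops are allowed.

\begin{thm}\label{thm:best}
Suppose that a connected directed graph has $v$ vertices, each with in-degree and out-degree $p\ge1$. Then at least $((p-1)!)^v$ circuits start at any given vertex and traverse every edge exactly once.
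\end{thm}

We also use the existence, for every $n\ge1$, of a binary \textit{de Bruijn sequence of order $n$} \cite{AEB}. This is a $2^n$-periodic sequence in which every binary word of length $n$ occurs exactly once per period.

\begin{thebibliography}{99}

\bibitem{AEB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{ABELS} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby and M. Sudan, \emph{Priority encoding transmission}, IEEE Trans. Inform. Theory \textbf{42} (1996), 1737--1744.

\bibitem{BD09} H. Bruin and J. H. B. Deane, \emph{Piecewise contractions are asymptotically periodic}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1389--1395.

\bibitem{Cas97} J. Cassaigne, \emph{Complexit\'e et facteurs sp\'eciaux}, Bull. Belg. Math. Soc. Simon Stevin \textbf{4} (1997), 67--88.

\bibitem{CGMU16} E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde, \emph{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst. \textbf{31} (2016), 107--135.

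\bibitem{G22} J. P. Gaiv\~ao, \emph{Hausdorff dimension of the exceptional set of interval piecewise affine contractions}, arXiv:2211.14140.

\bibitem{GP} J. P. Gaiv\~ao and B. Pires, \emph{Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444.

\bibitem{JL25} S. Jain and C. Liverani, \emph{Piecewise contractions}, Ergodic Theory Dynam. Systems \textbf{45} (2025), 1503--1540.

\bibitem{JML} J. Jiang, N. Marukala and T. Liu, \emph{Symmetrical multilevel diversity coding and subset entropy inequalities}, arXiv:1111.0689.

\bibitem{NPR18} A. Nogueira, B. Pires and R. A. Rosales, \emph{Topological dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1876--1893.

\bibitem{Tao16} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

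\end{thebibliography}

\end{document}
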